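\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Minimality properties of Tsirelson type spaces]{Short Proofs of Minimality Properties of Tsirelson Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutzarova, Leung, Manoussakis and Tang proved that if a block subspace of a partly modified mixed Tsirelson space has Bourgain $\ell^1$-index greater than $\omega^\omega$, then it contains a block sequence equivalent to a subsequence of the unit vector basis. We derive this theorem from the definitions by two short inductions. The averaging inequality used in the proof also gives an elementary proof of their theorem on strongly non-subsequentially minimal spaces.
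\end{abstract}
\maketitle

Mixed Tsirelson spaces \cite{AD} and their modified versions \cite{ADKM} are natural test cases for weak forms of minimality. One such form is \emph{subsequential minimality}: every block subspace should contain a normalized block sequence equivalent to a subsequence of the basis. Tsirelson's space has this property \cite{CJT}, and Leung and Tang \cite{LT1} related it to Bourgain's $\ell^1$-index in mixed Tsirelson spaces. Kutzarova, Leung, Manoussakis and Tang \cite[Theorem 1]{KLMT} then showed that a partly modified mixed Tsirelson space is subsequentially minimal as soon as all its block subspaces have index greater than $\omega^\omega$. Later work \cite{MP,KMP} obtains the related property of sequential minimality by means of special averages, under a monotonicity assumption on the coefficients of the space.

The main purpose of this paper is to give a simpler proof of \cite[Theorem 1]{KLMT}, which is Theorem \ref{main} below. We keep the plan of \cite{LT1,KLMT}: find vectors whose norms grow little when they are split, and compare a sequence of such vectors with the basis. In \cite{KLMT} the first step uses the equality of the index and the block index \cite{JO}, a passage from trees to compact families of sets, Gasparis' dichotomy \cite{G}, and the convex combinations of \cite{OTW}. Here these are all replaced by averaging along the given $\ell^1$-tree. The second step in \cite{KLMT} selects nodes of a norming tree, quotes a lemma of \cite{LT2} on their allowability, and builds a new tree by substitution. Here it is carried out by one recursive formula, a coordinatewise maximum. No result from the literature is needed, and the proof covers unmodified spaces as well.

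In the last section the same averaging inequality is used to reprove the negative result \cite[Theorem 34]{KLMT}. The original proof depends on the layered repeated averages of \cite{LT2} and the norm estimates obtained there. We use plain averages, with a unit vector inserted before each term. Results of \cite{KLMT} are numbered as in the arXiv version.

\section{Preliminaries}

For finite sets $E,F\subseteq\N$, the notation $E<F$ means that each element of $E$ is less than each element of $F$. We use it also for integers, and for vectors of $c_{00}$ by way of their supports. The restriction of $x\in c_{00}$ to a set $E$ is $Ex$. We write $Y\prec X$ if $Y$ is a block subspace of $X$, and $(x_k)\prec Y$ or $(x_k)\prec(y_k)$ if $(x_k)$ is a normalized block basis of the basis $(y_k)$ of $Y$.

The Schreier family $\cS_0$ consists of the sets with at most one element. The family $\cS_{n+1}$ consists of $\emptyset$ and the unions of nonempty sets $L_1<\dots<L_d$ from $\cS_n$ with $d\le\min L_1$ \cite{AA}. These families increase with $n$. They are hereditary, and they are spreading, that is, stable under increasing maps that move points to the right. Part (b) of the following lemma takes the place of \cite[Lemma 12]{KLMT}.

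\begin{lem}\label{spread}
Let $L\in\cS_n$, $G\subseteq\N$ and $\varphi:G\to L$. Then $G\in\cS_n$ if either
\begin{enumerate}
\item[(a)] $\varphi$ is injective and $\varphi(j)\le j$ for all $j\in G$, or
\item[(b)] $n\ge1$, $\varphi$ is at most two-to-one and $2\varphi(j)<j$ for all $j\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The $i$th smallest element of $G$ is at least the $i$th smallest element of $\varphi(G)\in\cS_n$.

(b) By (a) it suffices to show that $L'=\{2l,2l+1:l\in L\}\in\cS_n$. For $n=1$, both the cardinality and the minimum have doubled. For $n>1$, write $L=L_1\cup\dots\cup L_d$ as in the definition and apply induction to each $L_i$.
\end{proof}

\noindent\textbf{The spaces and their norming functionals}

Fix a null sequence $(\theta_n)$ in $(0,1)$ and symbols $\sigma_n\in\{U,M\}$. A family $(E_i)$ of nonempty finite sets is \emph{$(\cS_n,\sigma_n)$-adapted} if its minima form a set in $\cS_n$ and its members are successive (when $\sigma_n=U$) or pairwise disjoint (when $\sigma_n=M$). The space $X=T[(\cS_n,\sigma_n,\theta_n)_{n=1}^\infty]$ is the completion of $c_{00}$ in the norm satisfying
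\begin{equation}\label{norm}
\|x\|=\max\Big\{\|x\|_\infty,\ \sup\theta_n\sum_i\|E_ix\|\Big\},
\end{equation}
where the supremum runs over all $n\ge1$ and all $(\cS_n,\sigma_n)$-adapted families. The unit vectors $(e_j)$ form a $1$-unconditional basis. The space is a \emph{partly modified mixed Tsirelson space} if $\sigma_{n_0}=M$ for some $n_0$, and an (unmodified) \emph{mixed Tsirelson space} otherwise.

Let $W$ be the smallest set of functionals which contains $0$ and all $e_j^*$, and which contains $\theta_n(f_1+\dots+f_d)$ whenever $f_1,\dots,f_d\in W$ have $(\cS_n,\sigma_n)$-adapted supports. Since $\theta_n\to0$, the supremum in \eqref{norm} is attained for $x\in c_{00}$, and unfolding \eqref{norm} gives
\[
\|x\|=\max_{f\in W}f(x)\qquad(0\le x\in c_{00}).
\]
By Lemma \ref{spread}(a) and induction, $W$ is closed under restriction to subsets of $\N$.

\bigskip
\noindent\textbf{Splitting norms}

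If $X$ is partly modified, call a family of sets \emph{separated} when its members are pairwise disjoint, and put $\lambda=\theta_{n_0}$. If $X$ is unmodified, let separated mean successive, and put $\lambda=\theta_1$. Empty members are allowed and ignored. In both cases every adapted family is separated. For $x\in c_{00}$ define $|x|_0=\|x\|$ and
\begin{align*}
|x|_{n,d}&=\max\Big\{\sum_{i=1}^d|E_ix|_n:\ (E_i)_{i=1}^d\text{ is separated}\Big\},\\
|x|_{n+1}&=\max_{d\ge1}\big|[d,\infty)x\big|_{n,d}.
\end{align*}
These norms are $1$-unconditional, nondecreasing in $n$ and $d$, and equal to $1$ at every $e_j$. Also $|x|_{n,1}=|x|_n$. Since $\cS_1\subseteq\cS_n$ for $n\ge1$, \eqref{norm} gives $|\cdot|_1\le\lambda^{-1}|\cdot|_0$. An inequality between two norms is preserved when the recursion is applied to both sides. Hence
\begin{equation}\label{crude}
|x|_n\le\lambda^{-n}\|x\|.
\end{equation}
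The next two lemmas hold with any $1$-unconditional norm as $|\cdot|_0$.

\begin{lem}\label{split}
If $(E_i)$ is separated and its minima form a set in $\cS_m$, then $\sum_i|E_ix|_n\le|x|_{n+m}$.
\end{lem}

\begin{proof}
This is clear for $m=0$. For $m\ge1$, decompose the set of minima into $L_1<\dots<L_d$ from $\cS_{m-1}$ with $d\le\min L_1$, and let $F_l$ be the union of the $E_i$ with $\min E_i\in L_l$. The $F_l$ are separated subsets of $[d,\infty)$. By induction, $\sum_i|E_ix|_n\le\sum_l|F_lx|_{n+m-1}\le|x|_{n+m}$.
\end{proof}

The second lemma isolates the counting argument that underlies the usual constructions of iterated averages (cf.\ \cite{AO,AD,OTW}).

\begin{lem}\label{average}
Let $w_1<\dots<w_N$ be nonzero vectors in $c_{00}$. Put $r_0=1$ and $r_j=\max\supp w_j$. Then, for $n\ge0$ and $d\ge1$,
\[
\Big|\sum_{j=1}^Nw_j\Big|_{n+1,d}\le\sum_{j=1}^N|w_j|_{n,\,dr_{j-1}}+d^2\max_j|w_j|_{n+1}.
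\]
\end{lem}

\begin{proof}
By the definitions and the triangle inequality, the left side is at most $\sum_jA_j$, where
\[
A_j=\sum_{i=1}^d\sum_{l=1}^{d_i}|E_{il}w_j|_n
\]
for some integers $d_i$ and some separated family of sets $E_{il}\subseteq[d_i,\infty)$. We always have $A_j\le d|w_j|_{n+1}$. For all but at most $d$ values of $j$, no $d_i$ lies in $(r_{j-1},r_j]$. For such $j$, the set $E_{il}$ can meet $\supp w_j$ only if $d_i\le r_{j-1}$. Thus at most $dr_{j-1}$ of the sets meet $\supp w_j$, and $A_j\le|w_j|_{n,\,dr_{j-1}}$.
\end{proof}

\noindent\textbf{The Bourgain $\ell^1$-index}

An \emph{$\ell^1$-$K$-tree} in a Banach space $Y$ is a set $\cT$ of nonempty finite sequences of unit vectors, closed under taking nonempty initial segments, such that $\|\sum a_iv_i\|\ge K^{-1}\sum|a_i|$ for all $(v_i)\in\cT$ and all scalars $a_i$. Its elements are called \emph{nodes}. Put $\cT^{(0)}=\cT$, let $\cT^{(\alpha+1)}$ consist of the nodes having a one-term extension in $\cT^{(\alpha)}$, and take intersections at limit ordinals. The \emph{order} of $\cT$ is the least $\alpha$ with $\cT^{(\alpha)}=\emptyset$. The index $I(Y)$ is the supremum of these orders over all $K$ and $\cT$. So if $I(Y)>\omega^\omega$, then $\cT^{(\omega^\omega)}\ne\emptyset$ for some $K$ and some $\ell^1$-$K$-tree $\cT$ in $Y$. Nothing else about the index will be used. The concatenation of finite sequences $s$ and $t$ is written $s\sqcup t$.

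\section{A sufficient condition for subsequential minimality}

This section is devoted to the following theorem.

\begin{thm}[{\cite[Theorem 1]{KLMT}}]\label{main}
Let $X$ be a partly modified (or unmodified) mixed Tsirelson space. Every $Y\prec X$ with $I(Y)>\omega^\omega$ contains a sequence $(x_k)\prec Y$ equivalent to $(e_{p_k})$, where $p_k=\min\supp x_k$. In particular, if all block subspaces of $X$ have index greater than $\omega^\omega$, then $X$ is subsequentially minimal.
\end{thm}

We first construct the vectors $x_k$, and then compare them with the basis. Let $Y=[(y_i)]$, where $(y_i)\prec X$, and fix an $\ell^1$-$K$-tree $\cT$ in $Y$ with $\cT^{(\omega^\omega)}\ne\emptyset$. Its nodes need not be block sequences.

\medskip
\noindent\textbf{Definition}. A vector $w\in\operatorname{span}(y_i)$ is \emph{carried by} a finite sequence $t=(v_i)$ if $\|w\|\le1$ and $\|w-\sum a_iv_i\|\le1/(2K)$ for some scalars with $\sum|a_i|=1$.

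\medskip
If $t$ is a segment of a node of $\cT$, such a vector has norm at least $1/(2K)$. If $w_j$ is carried by $t_j$ for $1\le j\le N$, then $\frac1N\sum w_j$ is carried by $t_1\sqcup\dots\sqcup t_N$.

\begin{lem}\label{flat}
Let $n\ge0$ and $d\ge1$, let $\alpha$ be an ordinal, and let $s\in\cT^{(\alpha+\omega^{n+1})}$. There are a sequence $t$ with $s\sqcup t\in\cT^{(\alpha)}$ and a vector $w$ carried by $t$ such that
\[
d<\supp w\qquad\text{and}\qquad|w|_{n,d}\le\lambda^{-1}+1-2^{-n}.
\]
\end{lem}

\begin{proof}
We use induction on $n$. Let $n=0$, and let $P$ be the basis projection of $Y$ onto $[y_1,\dots,y_d]$. Since $s\in\cT^{(\alpha+\omega)}$, there are arbitrarily long $t=(v_i)$ with $s\sqcup t\in\cT^{(\alpha)}$. If $t$ is long enough, compactness gives $a\ne b$ such that $v=(v_a-v_b)/2$ satisfies $\|Pv\|<1/(2K)$. A sufficiently long partial sum $w$ of the expansion of $v-Pv$ in $(y_i)$ satisfies $\|w-v\|\le1/(2K)$, and $\|w\|\le\|v\|\le1$ by unconditionality. So $w$ is carried by $t$. As $d<\supp w$, we have $|w|_{0,d}\le|w|_1\le\lambda^{-1}$.

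Assume the lemma for $n$, and let $s\in\cT^{(\alpha+\omega^{n+2})}$. Fix $N\ge2^{n+1}d^2\lambda^{-n-1}$ and note that $s\in\cT^{(\alpha+\omega^{n+1}\cdot N)}$. Apply the hypothesis $N$ times in succession to get $t_1,\dots,t_N$ and vectors $w_j$ carried by $t_j$ such that
\begin{gather*}
s\sqcup t_1\sqcup\dots\sqcup t_j\in\cT^{(\alpha+\omega^{n+1}\cdot(N-j))},\\
dr_{j-1}<\supp w_j,\qquad|w_j|_{n,\,dr_{j-1}}\le\lambda^{-1}+1-2^{-n},
\end{gather*}
where $r_0=1$ and $r_j=\max\supp w_j$. Put $t=t_1\sqcup\dots\sqcup t_N$ and $w=\frac1N\sum w_j$. By Lemma \ref{average} and \eqref{crude},
\[
|w|_{n+1,d}\le\lambda^{-1}+1-2^{-n}+\frac{d^2\lambda^{-n-1}}{N}\le\lambda^{-1}+1-2^{-n-1}.\qedhere
\]
\end{proof}

For $0<\delta\le1$, let
\[
\nu(\delta)=\max\{m_1+\dots+m_r:\ r\ge0,\ \theta_{m_1}\cdots\theta_{m_r}\ge\delta\}.
\]
This is finite because $\theta_n\to0$ and $\max\theta_n<1$. Appending the factor $\theta_n$ to a product shows that
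\begin{equation}\label{nu}
\nu(\delta/\theta_n)+n\le\nu(\delta)\qquad\text{if }\delta\le\theta_n.
\end{equation}
Set $C=2K(1+\lambda^{-1})$ and $q_0=1$. Apply Lemma \ref{flat} repeatedly with $\alpha=0$ and $s\in\cT^{(\omega^\omega)}$, and normalize the resulting vectors. This gives $(x_k)\prec Y$ such that, with $p_k=\min\supp x_k$ and $q_k=\max\supp x_k$,
\begin{enumerate}
\item[$(\alpha)$] $p_k>2q_{k-1}$,
\item[$(\beta)$] $|x_k|_{\nu(\delta_k)}\le C$, where $\delta_k=2^{-q_{k-1}}$.
\end{enumerate}
Write $I_k=[p_k,q_k]$. The comparison with $(e_{p_k})$ rests on the next proposition, which is proved after the theorem.

\begin{prop}\label{transfer}
Let $0\ne f\in W$ be supported in $\bigcup I_k$, and let $I_h$ be the first interval that meets $\supp f$. There is $g\in W$ such that
\begin{enumerate}
\item[(a)] $\supp g\subseteq\{p_k:\ k>h,\ I_k\cap\supp f\ne\emptyset\}$;
\item[(b)] $f(z)\le g(e_{p_k})\,|z|_{\nu(\delta)}$ whenever $k>h$, $z\ge0$ is supported in $I_k$, and $\delta\in(0,1]$ is a lower bound for the nonzero coordinates of $f$ to the left of $I_k$.
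\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x=\sum b_kx_k$ and $y=\sum b_ke_{p_k}$ be finite sums. We show that $\|y\|\le\|x\|\le(2+C)\|y\|$. By unconditionality we may assume that $b_k\ge0$ and $x_k\ge0$.

Choose $f_k\in W$ supported in $I_k$ with $f_k(x_k)=1$. If $g\in W$ is supported in $\{p_k:k\in\N\}$, then $\sum g(e_{p_k})f_k\in W$, by Lemma \ref{spread}(a) and induction on the construction of $g$. This functional takes the value $g(y)$ at $x$. Hence $\|y\|\le\|x\|$.

Now take a functional in $W$ that norms $x$ and is supported in $\supp x$. For every $j$, delete its $j$th coordinate if that coordinate is smaller than $2^{-j}$. The remaining functional $f\in W$ satisfies
\[
\|x\|\le f(x)+\|x\|_\infty\le f(x)+\|y\|.
\]
We may assume that $f\ne0$. Its nonzero coordinates to the left of $I_k$ are at least $\delta_k$. So Proposition \ref{transfer} and $(\beta)$ give
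\[
f(x)\le b_h+C\sum_{k>h}b_k\,g(e_{p_k})=b_h+Cg(y)\le(1+C)\|y\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
We use induction on the construction of $f$. If $f=e_j^*$, take $g=0$. Otherwise $f=\theta_n\sum_if_i$, where the sets $E_i=\supp f_i$ are $(\cS_n,\sigma_n)$-adapted. Let $h_i$ and $g_i$ correspond to $f_i$, and put $u_i=e^*_{p_{h_i}}+g_i$. Define $g$ by
\begin{equation}\label{max}
g(e_{p_k})=\theta_n\max_iu_i(e_{p_k})\qquad(k>h),
\end{equation}
all other coordinates being zero. If $u_i(e_{p_k})\ne0$, then $E_i$ meets $I_k$. This gives (a).

\medskip
\noindent\underline{Claim 1.} The functional $g$ satisfies (b).

Let $k$, $z$ and $\delta$ be as in (b). Since $f$ has a nonzero coordinate in $I_h$, we have $\delta\le\theta_n$. Put $m=\nu(\delta/\theta_n)$. For every $i$,
\[
f_i(z)=f_i(E_iz)\le u_i(e_{p_k})\,|E_iz|_m.
\]
Indeed, for $k<h_i$ the left side is zero, for $k=h_i$ the right side is at least $\|E_iz\|$, and for $k>h_i$ this is the inductive hypothesis. Sum over $i$ and use \eqref{max}, Lemma \ref{split} and \eqref{nu} to get
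\[
f(z)\le g(e_{p_k})\sum_i|E_iz|_m\le g(e_{p_k})\,|z|_{m+n}\le g(e_{p_k})\,|z|_{\nu(\delta)}.
\]

\noindent\underline{Claim 2.} The functional $g$ belongs to $W$.

Assign each point of $\supp g$ to one index $i$ attaining the maximum in \eqref{max}. The points assigned to $i$ fall into two sets, $A_i\subseteq\{p_{h_i}\}$ and $B_i\subseteq\supp g_i$, and
\[
g=\theta_n\sum_i\big(A_ie^*_{p_{h_i}}+B_ig_i\big).
\]
It suffices to show that the nonempty sets among the $A_i$ and $B_i$ form an $(\cS_n,\sigma_n)$-adapted family. They are disjoint by construction. If the $E_i$ are successive, so are $A_1,B_1,A_2,B_2,\dots$, because $A_i<B_i$ and $p_k$ can be assigned to $i$ only if $E_i$ meets $I_k$.

To check the minima, map them into the set $L\in\cS_n$ of minima of the $E_i$. Send $\min B_i$ to $\min E_i$. If $A_i=\{p_{h_i}\}$, send $p_{h_i}$ to the largest element of $L$ below it, which exists because $h_i>h$ in this case. The first rule is injective. So is the second, since $L$ meets every $I_{h_i}$. Both rules send a point into an earlier interval, and hence, by $(\alpha)$, to less than half its value. Lemma \ref{spread}(b) completes the proof.
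\end{proof}

\noindent\textbf{Remark.} The ideas of discarding small coordinates and of placing the largest available weight at $p_k$ come from \cite{LT1,KLMT}. Formula \eqref{max} is a recursive counterpart of the substitution in \cite[Proposition 9]{KLMT}, in the style of the ``basic inequalities'' customary for mixed Tsirelson spaces. Setting the first block aside in the induction is familiar from shift estimates such as \cite[Lemma 1]{LT1} and \cite[Proposition 14]{KLMT}, which go back to \cite{CJT}.

\section{Mixed Tsirelson spaces in which subsequential minimality fails strongly}

This section is independent of the previous one. Let $X$ be unmodified, and assume that there are $\theta>0$ and $0<c\le\rho<1$ with
\begin{equation}\label{geom}
c\,\theta^n\le\theta_n\le\rho\,\theta^n\qquad(n\ge1).
\end{equation}
Then $\theta=\lim\theta_n^{1/n}$, and $\theta<1$ because $\theta_n\to0$. Thus \eqref{geom} is the hypothesis $0<\inf\theta_n/\theta^n\le\sup\theta_n/\theta^n<1$ of \cite[Theorem 34]{KLMT}.

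\medskip
\noindent\textbf{Definition} \cite{KLMT}. The space $X$ is \emph{strongly non-subsequentially minimal} if each block subspace has a further block subspace in which no normalized block basis is equivalent to a subsequence of $(e_k)$.

\medskip
Theorem \ref{second} asserts that $X$ has this property. Unfolding the definition of $|x|_n$ expresses it as $\sum\|E_ix\|$ for some $(\cS_n,U)$-adapted family. Together with Lemma \ref{split}, this turns \eqref{norm} into
\begin{equation}\label{unmod}
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{n\ge1}\theta_n|x|_n\Big\}.
\end{equation}

\noindent\textbf{Construction of the averages}

Fix a subsequence $(u_k)=(e_{m_k})$ of the basis. Let $\cC_0=\{0\}$, and let $\cC_{h+1}$ consist of the vectors
\begin{equation}\label{comb}
x=\frac1{\theta N}\sum_{j=1}^N(u_{k_j}+x_j),
\end{equation}
where $N\ge1$, $k_1\ge2N$, $x_j\in\cC_h$ and $u_{k_1}<x_1<\dots<u_{k_N}<x_N$. (For $h=0$, omit the $x_j$ from this chain.) Put
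\[
B=\frac1{(1-\theta)(1-\rho)},\qquad b_n=B-\frac{\theta^n}{1-\theta}.
\]
Then $b_0=\rho B$, $b_{n+1}=b_n+\theta^n$ and $0<b_n<B$.

\begin{prop}\label{bounded}
For all $h\ge0$, $d\ge1$ and $0<\ep\le1$, there is $x\in\cC_h$ such that $d<\supp x$ and $\theta^n|x|_{n,d}\le b_n+\ep$ for every $n\ge0$. In particular, $\|x\|\le B+1$.
\end{prop}

\begin{proof}
The case $h=0$ is trivial. Assume the statement for $h$. Put $A=(B+1)/(c\theta)$ and fix $N\ge2d(B+1+A)/\ep$. We choose $w_j=u_{k_j}+x_j$ for $j=1,\dots,N$ in turn, writing $r_0=1$ and $r_j=\max\supp w_j$. Take $k_j>\max\{2N,d,r_{j-1}\}$, and obtain $x_j\in\cC_h$ from the hypothesis with parameters $m_{k_j}$ and $\ep/2$. Then
\begin{equation}\label{terms}
\theta^n|w_j|_{n,r_{j-1}}\le\theta^n+b_n+\ep/2=b_{n+1}+\ep/2\qquad(n\ge0),
\end{equation}
and in particular $\|w_j\|\le B+1$. For $J\subseteq\{1,\dots,N\}$, let $v_J=\theta^{-1}\sum_{j\in J}w_j$. We claim that
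\begin{equation}\label{partial}
\theta^n|v_J|_n\le(b_n+\ep/2)|J|+A\qquad(n\ge0).
\end{equation}
For $n\ge1$, apply Lemma \ref{average} with $d=1$ to $(w_j)_{j\in J}$. The sum there is estimated by \eqref{terms} with $n-1$ in place of $n$, and the last term by
\[
\theta^{n-1}|w_j|_n\le\theta^{n-1}\theta_n^{-1}\|w_j\|\le A.
\]
For $n=0$, note that $\|v_J\|_\infty\le A$ and that, by the case just proved and \eqref{geom},
\[
\sup_{n\ge1}\theta_n|v_J|_n\le\rho\big((B+\ep/2)|J|+A\big)\le(b_0+\ep/2)|J|+A.
\]
So the claim follows from \eqref{unmod}.

Define $x\in\cC_{h+1}$ by \eqref{comb}. Given successive sets $E_1,\dots,E_d$, let $J_i$ be the set of $j$ for which $E_i$ meets $\supp w_j$. Then $\sum_i|J_i|\le N+d$, and \eqref{partial} yields
\[
\theta^n\sum_{i=1}^d|E_ix|_n\le\frac1N\sum_{i=1}^d\theta^n|v_{J_i}|_n\le\frac{(b_n+\ep/2)(N+d)+dA}{N}\le b_n+\ep.\qedhere
\]
\end{proof}

It remains to find block sequences on which the same averages are large. The next two lemmas are versions of \cite[Lemmas 29 and 31]{KLMT}, with direct proofs. Let $[\,\cdot\,]_n$ denote the splitting norms built from $[\,\cdot\,]_0=\|\cdot\|_\infty$. Clearly $[z]_n\le|z|_n$.

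\begin{lem}\label{small}
For all $s\ge0$ and $\ep>0$, the span of any block basis contains a unit vector $y$ with $[y]_s\le\ep$.
\end{lem}

\begin{proof}
If $N<w_1<\dots<w_N$ are unit vectors in the span and $w=\sum w_j$, then $\|w\|\ge\theta_1N$ and $[w]_0\le1$. Normalizing $w$, with $N$ large, settles the case $s=0$. If the lemma holds for $s$, we may choose the $w_j$ in turn so that $[w_j]_s\le1/(Nr_{j-1})$, with $r_j$ as in Lemma \ref{average}. That lemma and \eqref{crude} give
\[
[w]_{s+1}\le\sum_jr_{j-1}[w_j]_s+\max_j[w_j]_{s+1}\le1+\theta_1^{-s-1}.
\]
Again take $N$ large and normalize.
\end{proof}

\begin{lem}\label{large}
For all $s\ge0$ and $z\in c_{00}$, we have $\|z\|\le[z]_s+c^{-1}\theta^s|z|_s$.
\end{lem}

\begin{proof}
The case $s=0$ is clear. We argue by induction on $s$ and bound each term in \eqref{norm}. First, $\|z\|_\infty\le[z]_s$. Let $(E_i)$ be $(\cS_n,U)$-adapted. If $n\le s$, the inductive hypothesis and Lemma \ref{split} give
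\[
\theta_n\sum_i\|E_iz\|\le\theta^n\sum_i\big([E_iz]_{s-n}+c^{-1}\theta^{s-n}|E_iz|_{s-n}\big)\le[z]_s+c^{-1}\theta^s|z|_s.
\]
If $n>s$, then $|\cdot|_{n-s}\le\theta_{n-s}^{-1}|\cdot|_0$ by \eqref{unmod}. Applying the recursion $s$ times to both sides, we get
\[
\theta_n\sum_i\|E_iz\|\le\theta_n|z|_n\le\theta_n\theta_{n-s}^{-1}|z|_s\le c^{-1}\theta^s|z|_s.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 34]{KLMT}}]\label{second}
A mixed Tsirelson space satisfying \eqref{geom} is strongly non-subsequentially minimal.
\end{thm}

\begin{proof}
Given $Y\prec X$, use Lemma \ref{small} to choose $(y_k)\prec Y$ with $[y_k]_k\le2^{-k}$. Let $(z_k)\prec(y_k)$. Each $z_k$ is a combination of the $y_j$, $j\ge k$, with coefficients of modulus at most $1$. So $[z_k]_s\le2^{1-k}$ for $k\ge s$, and Lemma \ref{large} gives
\begin{equation}\label{low}
\theta^s|z_k|_s\ge c/2\qquad(k\ge\max\{s,2\}).
\end{equation}
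Let $(u_k)=(e_{m_k})$ be any subsequence of the basis. We show that the linear map $Z:u_k\mapsto z_k$ is unbounded.

Fix $H\ge2$. We claim that $\theta^h|Zx|_h\ge ch/2$ whenever $h\le H$, $x\in\cC_h$ and $m_H<\supp x$. This is trivial for $h=0$. Assume it for some $h<H$, and let $x\in\cC_{h+1}$ be as in \eqref{comb}, with $m_H<\supp x$. The $2N$ vectors $z_{k_1},Zx_1,\dots,z_{k_N},Zx_N$ have successive supports in $[2N,\infty)$. By \eqref{low} and the inductive hypothesis,
\[
\theta^{h+1}|Zx|_{h+1}\ge\frac1N\sum_{j=1}^N\theta^h\big(|z_{k_j}|_h+|Zx_j|_h\big)\ge\frac{c(h+1)}2,
\]
which proves the claim.

Proposition \ref{bounded} provides $x\in\cC_H$ with $m_H<\supp x$ and $\|x\|\le B+1$. For this vector, $\|Zx\|\ge\theta_H|Zx|_H\ge c^2H/2$. Since $H$ is arbitrary, $(z_k)$ is not equivalent to $(u_k)$.
\end{proof}

\end{document}
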